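\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dprk}{dp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Div}{Div}
\newcommand{\Zg}{\mathrm{Zg}_\infty}
\newcommand{\Ui}{\mathrm{U}_{\ge\aleph_0}}
\newcommand{\Ti}{\mathrm{Tf}_{\ge\aleph_0}}
\newcommand{\Di}{\mathrm{D}_{\ge\aleph_0}}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{The dp-rank of modules over pp-distributive rings}
\author{Claude}
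\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dp-rank of every module over a ring whose lattice of p.p.\ formulas is distributive. This covers all Pr\"ufer domains, all commutative arithmetical rings and all chain rings, and it extends the equation of Halevi and Palac\'in for abelian groups. The rank is the largest number of unlimited indecomposable pure-injective modules which are pairwise unlinked, an explicit condition on four ideals. It is also the least number of dp-minimal modules whose direct sum has the same infinite invariants as the given module.

In particular, a module of finite dp-rank $d\ge1$ over a Dedekind domain is elementarily equivalent to a direct sum of $d$ dp-minimal modules.
\end{abstract}

\maketitle

\section{Introduction}

The theory of an abelian group is determined by its Szmielew invariants \cite{Szm}, and Halevi and Palac\'in \cite[Theorem 1.1]{HP} gave an equation for the dp-rank in terms of them. We solve the same problem for modules over a large class of rings, which need not be noetherian or commutative. We also prove that the rank is accounted for by a decomposition into pieces of rank one.

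For a module, the dp-rank measures how many p.p.-definable subgroups are needed to describe a finite intersection of such subgroups up to finite index, and it agrees with the vc-density \cite{ADHMS,HP}. Its evaluation began with Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko \cite{ADHMS}, who treated abelian groups of finite exponent and listed the dp-minimal abelian groups. After \cite{HP} dealt with all abelian groups, ordered abelian groups were treated in \cite{Far,HH}. The equation in \cite{HP} is obtained by going through Szmielew's summands case by case. Over a Pr\"ufer domain there is no such short list, and we know of no earlier computation of the dp-rank in that setting.

We call a ring $R$ \emph{pp-distributive} if the lattice of p.p.\ formulas in one variable for right $R$-modules is distributive. A commutative ring is pp-distributive if and only if it is arithmetical, that is, its ideals form a distributive lattice \cite[Theorem 3.1]{EH}. Thus Pr\"ufer domains and their quotients are examples. So are all chain rings, the rings whose left ideals and whose right ideals are linearly ordered \cite{EH}.

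To state the result we need some notation. The \emph{invariants} of a module $M$ are the indices $|\varphi(M)/\psi(M)|$, where $\varphi$ and $\psi$ are p.p.\ formulas in one variable and $\psi$ implies $\varphi$. A \emph{point} is a non-zero indecomposable pure-injective module, taken up to isomorphism. A point $N$ is \emph{unlimited} for $M$ if every invariant which is non-trivial for $N$ is infinite for $M$. We write $\Zg(M)$ for the set of these points. With $N[d]=\{x\in N: xd=0\}$, put
\begin{align*}
\Ann N&=\{r\in R: Nr=0\}, & \Ass N&=\{r\in R: N[r]\neq0\},\\
\Lambda(N)&=\langle\, bd : b,d\in R,\ N[d]\not\subseteq Nb\,\rangle, & \Div N&=\{r\in R: Nr\neq N\},
\end{align*}
where the brackets denote the additive span. Over a pp-distributive ring these are ideals and $\Lambda(N)\subseteq\Ann N$. We say that two points $N$ and $N'$ are \emph{linked} if
\begin{itemize}
\item the intervals of ideals $[\Lambda(N),\Ann N]$ and $[\Lambda(N'),\Ann N']$ meet,
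\item $\Ass N$ and $\Ass N'$ are comparable under inclusion, and
\item $\Div N$ and $\Div N'$ are comparable under inclusion.
\end{itemize}
A triple $(C,P,Q)$ of ideals, with $P$ and $Q$ maximal, \emph{covers} $N$ if
\[
\Lambda(N)\subseteq C\subseteq \Ann N,\qquad \Ass N\subseteq P,\qquad \Div N\subseteq Q.
\]
All ranks and counts below take values in $\mathbb N\cup\{\infty\}$, and dp-minimal means of dp-rank at most $1$.

\begin{theorem}\label{T:Main}
Let $R$ be a pp-distributive ring and let $M$ be any right $R$-module. Then $\dprk(M)$ is equal to each of the following:
\begin{enumerate}
\item the supremum of the sizes of sets of pairwise unlinked points in $\Zg(M)$;
\item the least number of triples needed to cover all the points of $\Zg(M)$;
\item the least $d$ such that $M$ has the same infinite invariants as a direct sum of $d$ dp-minimal modules.
\end{enumerate}
If $M\equiv M^{(\omega)}$, then the direct sum in $(3)$ can be taken elementarily equivalent to $M$.
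\end{theorem}

The last hypothesis holds for every module over an algebra over an infinite field. Example \ref{E:RankTwo} shows that it cannot be dropped in general.

Over a Dedekind domain the theorem becomes a closed equation. We follow the notation of \cite{HP}. For a maximal ideal $\p$, let $\Ui(\p;M)$ be the set of $n\ge0$ such that $(M\p^n)[\p]/(M\p^{n+1})[\p]$ is infinite. Let $\Ti(M)$ be the set of $\p$ such that $M\p^n/M\p^{n+1}$ is infinite for all $n$, and let $\Di(M)$ be the set of $\p$ such that $(M\p^n)[\p]$ is infinite for all $n$. Put $\epsilon(M)=1$ if $M$ is faithful and $\epsilon(M)=0$ otherwise. For $I\subseteq\mathbb N$, let $d(I)$ be the largest size of a subset of $I$ without two consecutive integers.

\begin{corollary}\label{C:Dedekind}
Let $M$ be a module over a Dedekind domain which is not a field. Then
\[
\dprk(M)=\sum_{\p} d\big(\Ui(\p;M)\big)+\max\big\{\epsilon(M),\,|\Ti(M)|,\,|\Di(M)|\big\}.
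\]
If $M$ is infinite and this number is finite, then $M$ is elementarily equivalent to a direct sum of $\dprk(M)$ dp-minimal modules.
\end{corollary}

For $R=\mathbb Z$ the equation combines the four cases of \cite[Theorem 1.1]{HP}. There the primes of unbounded length are counted in a separate summand; here they belong to both $\Ti(M)$ and $\Di(M)$.

The proof uses two known ideas. One is to read the rank off an ordered set attached to a distributive lattice, as is done for groups of finite exponent in \cite{ADHMS}. The other is to describe p.p.-types by pairs of ideals, as in \cite{Zie,EH,PT,Gre}. Together they express $\dprk(M)$ as the width of an ordered set of types, which Dilworth's theorem \cite{Dil} partitions into chains. However, those chains may cut across the points. The main work is to show that whole points can be used instead, and that testing points two at a time is enough.

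Sections \ref{s:prelim} and \ref{s:width} contain the reduction to a width. In Section \ref{s:elements} we study elements of points, and in Section \ref{s:points} we compare the points themselves. Theorem \ref{T:Main} is proved in Section \ref{s:main}, and Section \ref{s:cases} works it out for particular rings, including all one-dimensional Pr\"ufer domains. We do not obtain an equation for all modules over all rings. In Section \ref{s:last} we show that the decomposition fails over every other ring for some module, possibly of infinite rank. We also derive an equation for finite-dimensional modules over an arbitrary algebra over an algebraically closed field.

\section{Preliminaries on the theory of modules}\label{s:prelim}

Rings are non-zero and unital, modules are right modules, and ideals are two-sided unless we say otherwise. Our general references are \cite{Pr1,Pr2}.

\subsection{Pairs and points}
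A \emph{pair} $\varphi/\psi$ consists of p.p.\ formulas in one variable such that $\psi$ implies $\varphi$. It is \emph{open} on $M$ if $\varphi(M)\neq\psi(M)$, and \emph{infinite} on $M$ if $\varphi(M)/\psi(M)$ is infinite. By the Baur--Monk theorem, two modules are elementarily equivalent if and only if their invariants agree, all infinite values being identified. The following facts can be found in \cite{Zie} and \cite[Chapters 4 and 5]{Pr2}.

\begin{fact}\label{F:PureInj}
Let $N$ be a pure-injective module.
\begin{enumerate}
\item A family of cosets of p.p.-definable subgroups of $N$ with the finite intersection property has non-empty intersection.
\item If a tuple $\bar y$ in $N$ satisfies every p.p.\ formula which a tuple $\bar x$ satisfies in $M$, then some homomorphism $M\to N$ maps $\bar x$ to $\bar y$.
\item If $N$ is a point, then its endomorphism ring is local.
\end{enumerate}
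\end{fact}

\begin{fact}[Ziegler]\label{F:Ziegler}
Every module is elementarily equivalent to a direct sum of points. The sets $\{N:\varphi/\psi\text{ is open on }N\}$ form a basis for a topology on the set of points.
\end{fact}

\subsection{Distributivity}
A module is \emph{pp-uniserial} if its p.p.-definable subgroups form a chain. The next fact is due to Puninski \cite[3.3]{Pun}; see also \cite[Section 1]{Gre}.

\begin{fact}\label{F:Uniserial}
A ring is pp-distributive if and only if all its points are pp-uniserial.
\end{fact}

We shall use the following form of Stephenson's criterion \cite{Ste} repeatedly.

\begin{fact}\label{F:Ste}
Let $R$ be pp-distributive and let $a,b\in R$.
\begin{enumerate}
\item There is $e\in R$ with $ea\in Rb$ and $(1-e)b\in Ra$.
\item There is $e\in R$ with $ae\in bR$ and $b(1-e)\in aR$.
\end{enumerate}
\end{fact}
\begin{proof}
Principal left ideals are p.p.-definable in the right module $R$. Hence $R(a+b)$ is the sum of its intersections with $Rb$ and $Ra$, and there is $e$ with $e(a+b)\in Rb$ and $(1-e)(a+b)\in Ra$. This gives $(1)$. The lattices of left and right p.p.\ formulas are anti-isomorphic \cite[Section 1.3.1]{Pr2}, so $(2)$ follows by symmetry.
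\end{proof}

\section{dp-rank and unlimited points}\label{s:width}

In this section $R$ is arbitrary. We use the dp-rank only through the following criterion, which is \cite[Proposition 3.3]{HP} together with the remarks accompanying it.

\begin{fact}\label{F:HP}
We have $\dprk(M)\ge n$ if and only if there are p.p.\ formulas $\varphi_1,\dots,\varphi_n$ such that, for every $i$, the pair $\bigwedge_{j\ne i}\varphi_j\big/\bigwedge_j\varphi_j$ is infinite on $M$.
\end{fact}

Thus the rank depends only on which pairs are infinite, and pp-uniserial modules are dp-minimal. Moreover $\dprk(M_1\oplus M_2)\le\dprk(M_1)+\dprk(M_2)$, since each of the $n$ pairs is infinite on one of the two summands.

The next lemma is a standard property of the unlimited part of a theory of modules \cite[Chapter 4]{Pr1}.

\begin{lemma}\label{L:Unlimited}
A pair is infinite on $M$ if and only if it is open on some point of $\Zg(M)$.
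\end{lemma}
\begin{proof}
One direction is the definition. For the other, let $M^*$ be an $|M|^+$-saturated elementary extension of $M$. As $M$ is pure in $M^*$, a pair $\varphi/\psi$ is open on $M^*/M$ exactly when $\varphi(M^*)\ne\varphi(M)+\psi(M^*)$. By saturation this happens exactly when the pair is infinite on $M$. Take a direct sum of points elementarily equivalent to $M^*/M$. All its summands lie in $\Zg(M)$, and each pair infinite on $M$ is open on one of them.
\end{proof}

For non-zero elements $x\in N$ and $x'\in N'$ of points, write $x'\le x$ if $x'$ satisfies in $N'$ every p.p.\ formula which $x$ satisfies in $N$. Write $x\sim x'$ if also $x\le x'$. An \emph{antichain in} a set $\F$ of points is a family of pairwise incomparable non-zero elements of members of $\F$.

\begin{proposition}\label{P:Width}
If all points of $\Zg(M)$ are pp-uniserial, then $\dprk(M)$ is the supremum of the sizes of antichains in $\Zg(M)$.
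\end{proposition}
\begin{proof}
By Fact \ref{F:HP} and Lemma \ref{L:Unlimited}, $\dprk(M)\ge n$ if and only if there are points $N_i\in\Zg(M)$, elements $x_i\in N_i$ and p.p.\ formulas $\varphi_i$, for $1\le i\le n$, such that $x_j\in\varphi_i(N_j)$ exactly when $i\ne j$. Such elements form an antichain. Conversely, given an antichain, choose for $i\neq j$ a p.p.\ formula $\varphi_{ij}$ satisfied by $x_j$ and not by $x_i$, and put $\varphi_i=\sum_{j\ne i}\varphi_{ij}$. Since $N_i$ is pp-uniserial, $x_i\notin\varphi_i(N_i)$.
\end{proof}

\section{Elements of points}\label{s:elements}

From now until the end of Section \ref{s:cases}, the ring $R$ is pp-distributive. The following consequences of Fact \ref{F:Uniserial} for a point $N$ are used without further mention.
\begin{itemize}
\item Any two non-zero elements of $N$ are comparable.
\item A finite sum of p.p.-definable subgroups of $N$ equals one of them, and so does a finite intersection.
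\item If $H$ is p.p.-definable, $x\notin H$ and $h\in H$, then $x+h\sim x$. Indeed, a p.p.-definable subgroup containing $x$ or $x+h$ contains $H$.
\item For $e\in R$, one of $e,1-e$ acts injectively on $N$, and one of them acts surjectively.
\end{itemize}

For $0\ne x\in N$ put
\[
I_x=\{d\in R: xd=0\}\qquad\text{and}\qquad J_x=\{b\in R: x\notin Nb\}.
\]
Then $I_x$ is a right ideal and $J_x$ is a left ideal. The results of this section are familiar over chain rings and Pr\"ufer domains \cite{EH,PT,Gre}. We prove them because we need them for all pp-distributive rings.

\begin{lemma}\label{L:Prime}
Let $x,x_1,\dots,x_m$ be non-zero elements of points.
\begin{enumerate}
\item If finitely many right ideals are not contained in $I_x$, then neither is their intersection.
\item A right ideal contained in $I_{x_1}\cup\dots\cup I_{x_m}$ is contained in some $I_{x_j}$.
\end{enumerate}
The same holds for left ideals, with $J$ in place of $I$.
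\end{lemma}
\begin{proof}
For $(1)$, let $a,b\notin I_x$ and take $e$ as in Fact \ref{F:Ste}(2). Both $ae$ and $b(1-e)$ lie in $aR\cap bR$. As $e$ or $1-e$ acts injectively, one of them is not in $I_x$. For $J_x$ use Fact \ref{F:Ste}(1) and the surjectivity of $e$ or $1-e$.

For $(2)$ we may assume that no $I_{x_j}$ contains another. If the right ideal $B$ lies in none of them, then by $(1)$ there is $a_j\in B\cap\bigcap_{k\ne j}I_{x_k}$ outside $I_{x_j}$. The sum of the $a_j$ lies in $B$ and outside every $I_{x_j}$. The left version is identical.
\end{proof}

\begin{lemma}\label{L:QE}
Let $\bar x$ and $\bar x'$ be tuples in points $N$ and $N'$. Suppose that $\bar x\cdot\bar r\in Nb$ implies $\bar x'\cdot\bar r\in N'b$, for all $\bar r$ and $b$ from $R$. Then $\bar x'$ satisfies every p.p.\ formula satisfied by $\bar x$.
\end{lemma}
\begin{proof}
The hypothesis includes the preservation of equations, by taking $b=0$. So it suffices to find, for each $y\in N$, some $y'\in N'$ such that the hypothesis holds for $\bar xy$ and $\bar x'y'$.

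Consider a true condition $ya-t\in Nb$, where $t=\bar x\cdot\bar r$, and put $t'=\bar x'\cdot\bar r$. As $t$ lies in $Na$ or in $Nb$, we have $t'\in N'a+N'b$. Hence the solutions of $y'a-t'\in N'b$ form a coset of the p.p.-definable subgroup $\{z:za\in N'b\}$. These subgroups form a chain. By Fact \ref{F:PureInj}(1) it is therefore enough to show that any two of the cosets meet.

Take two conditions, with data $a_i,t_i,b_i$ and solutions $y'_i\in N'$ for $i=1,2$, and put $z=y_1'-y_2'$. If the cosets are disjoint, then $za_1\notin N'b_1$ and $za_2\notin N'b_2$. Suppose that $a_1r=a_2s$. Then $t_1r-t_2s$ lies in $Nb_1r+Nb_2s$, hence in one of the two summands. So $t_1'r-t_2's\in N'b_1r+N'b_2s$, and consequently $za_1r=za_2s$ lies in $N'b_1r$ or in $N'b_2s$. In the first case $za_1\in N'b_1+N'[r]$, which forces $za_1r=0$. The second case likewise forces $za_2s=0$. Thus $a_1R\cap a_2R\subseteq I_z$, although $a_1,a_2\notin I_z$. This contradicts Lemma \ref{L:Prime}.
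\end{proof}

\begin{corollary}\label{C:Order}
Let $x,y\in N$ and $x'\in N'$ be non-zero elements of points.
\begin{enumerate}
\item We have $x'\le x$ if and only if $I_x\subseteq I_{x'}$ and $J_{x'}\subseteq J_x$.
\item There are $u,v\in R$ such that $xu$ and $yv$ are non-zero and $xu\sim yv$.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)$ The inclusions are clearly necessary. Assume that they hold and that $xa\in Nb$; by Lemma \ref{L:QE} we need $x'a\in N'b$. This is clear if $xa=0$. Otherwise $a,b\notin J_{xa}$, so Lemma \ref{L:Prime} gives $w$ with $wa\in Rb$ and $xa\in Nwa$. Then $x\in Nw+N[a]$, so $x\in Nw$. Hence $x'\in N'w$ and $x'a\in N'b$.

$(2)$ No endomorphism $f$ of $N$ maps $(x,y)$ to $(x,0)$, since neither $f$ nor $1-f$ would be invertible. By Fact \ref{F:PureInj}(2) and Lemma \ref{L:QE}, there are $u,v,b$ with $xu-yv\in Nb$ and $xu\notin Nb$. Then $yv\sim xu$.
\end{proof}

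\begin{lemma}\label{L:Shift}
Let $x\in N$, $x'\in N'$ and $u\in R$ with $xu\ne0$ and $x'u\ne0$. Then
\[
I_x\subseteq I_{x'}\iff I_{xu}\subseteq I_{x'u}\qquad\text{and}\qquad J_x\subseteq J_{x'}\iff J_{xu}\subseteq J_{x'u}.
\]
\end{lemma}
\begin{proof}
If $d\in I_{xu}\setminus I_{x'u}$, then $ud\in I_x\setminus I_{x'}$. If $d\in I_x\setminus I_{x'}$, Lemma \ref{L:Prime} gives $f$ with $uf\in dR$ and $x'uf\neq0$; then $f\in I_{xu}\setminus I_{x'u}$.

Note that $xu\in Nbu$ if and only if $x\in Nb$, because $x\notin N[u]$, and similarly for $x'$. So if $b\in J_x\setminus J_{x'}$, then $bu\in J_{xu}\setminus J_{x'u}$. If $b\in J_{xu}\setminus J_{x'u}$, Lemma \ref{L:Prime} gives $w$ with $wu\in Rb$ and $x'u\in N'wu$; then $w\in J_x\setminus J_{x'}$.
\end{proof}

\section{Comparing points}\label{s:points}

\subsection{The four ideals}
Recall that a proper ideal is \emph{completely prime} if its complement is closed under multiplication.

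\begin{lemma}\label{L:Ideals}
Let $x\in N$ and $x'\in N'$ be non-zero elements of points.
\begin{enumerate}
\item $\Ass N$ and $\Div N$ are completely prime ideals containing $\Ann N$.
\item $\Lambda(N)$ is an ideal contained in $\Ann N$. It contains $\Ann N\cdot\Ass N$ and $\Div N\cdot\Ann N$.
\item Incomparable completely prime ideals are comaximal.
\item If $I_x$ and $I_{x'}$ are incomparable, so are $\Ass N$ and $\Ass N'$. If $J_x$ and $J_{x'}$ are incomparable, so are $\Div N$ and $\Div N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ The set $\Ass N$ is the union of the chain of right ideals $I_y$, and $\Div N$ is the union of the chain of left ideals $J_y$, for $0\neq y\in N$. It remains to see that $rs$ acts injectively, or surjectively, if and only if both $r$ and $s$ do. If $r$ is injective and $s$ is not, then $Nr\cap N[s]\ne0$, so $rs$ is not injective. If $s$ is surjective and $r$ is not, then $Nr+N[s]\ne N$, so $rs$ is not surjective. The other cases are trivial.

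$(2)$ The set of generators is closed under multiplication on both sides. If $N[d]\not\subseteq Nb$, then $Nb\subseteq N[d]$, so $Nbd=0$. The last assertion is immediate from the definition.

$(3)$ Take $a\in P\setminus P'$ and $b\in P'\setminus P$, and $e$ as in Fact \ref{F:Ste}(2). Then $e\in P'$ and $1-e\in P$.

$(4)$ Take $a\in I_x\setminus I_{x'}$ and $b\in I_{x'}\setminus I_x$, and $e$ as in Fact \ref{F:Ste}(2). Then $x'ae=0$ and $xb(1-e)=0$, so $e\in\Ass N'$ and $1-e\in\Ass N$. For the second assertion choose $a\in J_x\setminus J_{x'}$ and $b\in J_{x'}\setminus J_x$, and use Fact \ref{F:Ste}(1). Then $x'\in N'a\setminus N'ea$, so $e\in\Div N'$, and likewise $1-e\in\Div N$.
\end{proof}

Call a set of points \emph{linked} if its members are pairwise linked. By $(3)$, the points covered by one triple form a linked set. Conversely, a linked set is covered by one triple: take for $C$ the sum of the ideals $\Lambda(N)$, and for $P$ and $Q$ maximal ideals above the two chains of completely prime ideals.

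We introduce two relations:
\begin{align*}
x\to x'\quad&\text{if}\quad I_x\not\subseteq I_{x'}\ \text{ and }\ J_x\not\subseteq J_{x'},\\
N\prec N'\quad&\text{if}\quad \Lambda(N)\not\subseteq\Ann N'.
\end{align*}
If $x\to x'$, then $x$ and $x'$ are incomparable. By the definition of $\Lambda(N)$, we have $N\prec N'$ if and only if $x\to x'$ for some $x\in N$ and $x'\in N'$. The intervals of $N$ and $N'$ meet if and only if $N\not\prec N'$ and $N'\not\prec N$. The relation $\prec$ is irreflexive, but it is not an order: over $\mathbb Z$ we have $\mathbb Z/2\prec\mathbb Z/3\prec\mathbb Z/2$.

\begin{lemma}\label{L:Linked}
If $N$ and $N'$ are linked, then any non-zero $x\in N$ and $x'\in N'$ are comparable.
\end{lemma}
\begin{proof}
By Lemma \ref{L:Ideals}(4), the ideals $I_x,I_{x'}$ are comparable and so are $J_x,J_{x'}$. Say $I_x\subseteq I_{x'}$. If $J_{x'}\subseteq J_x$, then $x'\le x$. Otherwise $J_x\subsetneq J_{x'}$. Since $x'\to x$ fails, we then have $I_{x'}\subseteq I_x$, so $x\le x'$.
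\end{proof}

The next lemma lets us choose the witness in $N$ for $N\prec N'$ freely.

\begin{lemma}\label{L:Transport}
Suppose that $N\prec N'$. Let $x\in N$ and $c\in R$ with $xc\ne0$ and $N'c\neq0$. Then there is $x'\in N'$ with $x\to x'$ and $x'c\ne0$.
\end{lemma}
\begin{proof}
Take $y\in N$ and $y'\in N'$ with $y\to y'$, and take $u,v$ as in Corollary \ref{C:Order}(2). If $y'v=0$, add to $v$ an element of $I_y\setminus I_{y'}$; this does not change $yv$. So we may assume that $z'=y'v\ne0$. Then $xu\to z'$ by Lemma \ref{L:Shift}.

Pick $b\in J_{xu}\setminus J_{z'}$. Then $z'\in N'b\subseteq N'u+N'(u+b)$ and $x(u+b)\sim xu$. Replacing $u$ by $u+b$ if necessary, we may write $z'=x'u$. Now $x\to x'$ by Lemma \ref{L:Shift}.

Suppose that $x'c=0$, and pick $d\in I_x\setminus I_{x'}$. Lemma \ref{L:Shift}, applied to $c+d$, gives $J_{xc}\not\subseteq J_{x'd}$. Choose $w'\in N'$ with $0\ne w'c\le x'd$. This is possible: either $x'd\in N'c$, or every non-zero element of $N'c$ is below $x'd$. Then $J_{xc}\not\subseteq J_{w'c}$, and so $J_x\not\subseteq J_{w'}$. Moreover $x'\le w'$, because $x'c=0\ne w'c$. Hence $I_{w'}\subseteq I_{x'}$ and $I_x\not\subseteq I_{w'}$. Thus $w'$ is the required element.
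\end{proof}

\subsection{Finding a shortest point}
In a finite family of real intervals, the intervals meeting the one which ends first all meet each other. We need a substitute for this observation, although our intervals do not lie in a chain.

\begin{lemma}\label{L:Tie}
Suppose that $N\not\prec N'$.
\begin{enumerate}
\item If $\Ann N\not\subseteq\Ann N'$, then $\Ass N\subseteq\Ass N'$ and $\Div N\subseteq\Div N'$.
\item If $\Ass N,\Ass N'$ are incomparable, or $\Div N,\Div N'$ are incomparable, then $\Ann N\subseteq\Lambda(N')$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ Take $a\in\Ann N\setminus\Ann N'$. For $s\in\Ass N$ and $r\in\Div N$, both $as$ and $ra$ lie in $\Lambda(N)$, so they kill $N'$. Hence $s\in\Ass N'$ and $r\in\Div N'$.

$(2)$ By $(1)$ we have $\Ann N\subseteq\Ann N'$. Let $a\in\Ann N$. In the first case, pick $s\in\Ass N'\setminus\Ass N$, and then $e,p$ with $ea=ps$ and $(1-e)s\in Ra$. As $s$ is injective on $N$, both $p$ and $1-e$ kill $N$, hence also $N'$. Therefore
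\[
a=ps+(1-e)a\in\Ann N'\cdot\Ass N'\subseteq\Lambda(N').
\]
In the second case, pick $r\in\Div N'\setminus\Div N$, and then $e,p$ with $ae=rp$ and $r(1-e)\in aR$. Again $p$ and $1-e$ kill $N$, and $a=rp+a(1-e)\in\Div N'\cdot\Ann N'\subseteq\Lambda(N')$.
\end{proof}

\begin{lemma}\label{L:Branch}
Suppose that $N\prec N'$ and $N\not\prec N''$, and that some $a\in R$ kills $N$ and $N'$ but not $N''$. Then $\Ass N$ and $\Ass N'$ are incomparable.
\end{lemma}
\begin{proof}
Take $x\in N[d]\setminus Nb$ and $x'\in N'b$ with $x'd\ne0$. Since $b+a$ acts like $b$ on $N$ and $N'$, we may assume that $N''b\ne0$. Apply Lemma \ref{L:Prime} to an element of $N''$ outside $N''[a]\cup N''[b]$. This gives $q$ with $bq\in aR$ and $N''bq\neq0$. Then $bq\notin\Lambda(N)$, so $xq\ne0$, whereas $x'q\in N'bq=0$. Thus $d\in I_x\setminus I_{x'}$ and $q\in I_{x'}\setminus I_x$, and Lemma \ref{L:Ideals}(4) applies.
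\end{proof}

\begin{proposition}\label{P:Shortest}
Every finite non-empty set $\F$ of points contains a point $N_0$ such that no two members of
\[
\K(N_0)=\{N\in\F:N_0\not\prec N\}
\]
are related by $\prec$.
\end{proposition}
\begin{proof}
Choose $N_0$ with $|\K(N_0)|$ minimal, and suppose that $N\prec N'$ in $\K(N_0)$. As $N'\in\K(N_0)\setminus\K(N)$, minimality gives some $N''\in\K(N)\setminus\K(N_0)$. Pick
\[
c\in\Lambda(N)\setminus\Ann N'\qquad\text{and}\qquad c_0\in\Lambda(N_0)\setminus\Ann N''.
\]
Then $c$ kills $N$ and $N''$, while $c_0$ kills $N_0$, $N$ and $N'$. We show that $\Ass N$ and $\Ass N_0$ are incomparable. Lemma \ref{L:Tie}(2) then gives $c_0\in\Ann N_0\subseteq\Lambda(N)\subseteq\Ann N''$, a contradiction.

If $N_0c\ne0$, then $N\prec N_0$, and we apply Lemma \ref{L:Branch} to $N,N_0,N''$ and $c_0$.

Suppose that $N_0c=0$. Lemma \ref{L:Tie}(1) gives $\Ass N_0\subseteq\Ass N'$ and $\Ass N\subseteq\Ass N''$. Lemma \ref{L:Branch} for $N,N',N''$ and $c_0$ gives $\Ass N\not\subseteq\Ass N'$. The same lemma for $N_0,N'',N'$ and $c$ gives $\Ass N_0\not\subseteq\Ass N''$. So neither of $\Ass N$ and $\Ass N_0$ contains the other.
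\end{proof}

\subsection{Points whose intervals meet}
The following lemma generalises the fact that a faithful point over $\mathbb Z$ is torsion-free or divisible. It is responsible for the maximum in Corollary \ref{C:Dedekind}.

\begin{lemma}\label{L:Dichotomy}
Let $N$ be a point, $r\in\Div N$ and $s\in\Ass N$. There is $a\notin\Ann N$ such that $ra$ or $as$ lies in $\Ann N$.
\end{lemma}
\begin{proof}
Choose $y\notin Nr$ and $0\ne x\in N[s]$, and take $u,v$ as in Corollary \ref{C:Order}(2). If $Nrv=0$, put $a=v$. Otherwise pick $0\ne z\in Nrv$. Since $y\notin Nr+N[v]$, we have $yv\notin Nrv$. Hence $xu\notin Nrv$, and so $Nrv\subseteq Nu$. Lemma \ref{L:Prime} for $J_z$ gives $w$ with $wu\in Rrv$ and $z\in Nwu$. Then $Nw\ne0$ and $x\notin Nw$. Thus $Nw\subseteq N[s]$, and we put $a=w$.
\end{proof}

\begin{lemma}\label{L:Cover}
Let $\K$ be a finite non-empty set of points, no two of which are related by $\prec$. Let $P_1,\dots,P_k$ be the maximal members of $\{\Ass N:N\in\K\}$, and let $Q_1,\dots,Q_l$ be those of $\{\Div N:N\in\K\}$. Then $\K$ is a union of $\max\{k,l\}$ linked sets.
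\end{lemma}
\begin{proof}
We first show that for each $N\in\K$, either $\Ass N$ lies in every $P_i$ or $\Div N$ lies in every $Q_j$. Otherwise, by maximality, there are $N',N''\in\K$ with $\Ass N$ incomparable to $\Ass N'$ and $\Div N$ incomparable to $\Div N''$. By Lemma \ref{L:Tie}(1), the three points have the same annihilator $A$. Pick $s\in\Ass N\setminus\Ass N'$ and $r\in\Div N\setminus\Div N''$. Looking at $N'$ and $N''$, we see that each of $as\in A$ and $ra\in A$ implies $a\in A$. This contradicts Lemma \ref{L:Dichotomy}.

Repeat terms so that both lists have length $\max\{k,l\}$. Each $N\in\K$ now satisfies $\Ass N\subseteq P_i$ and $\Div N\subseteq Q_i$ for some $i$. The points doing so for a fixed $i$ form a linked set, by Lemma \ref{L:Ideals}(3).
\end{proof}

\section{An equation to compute the dp-rank}\label{s:main}

We construct a cover by linked sets and an antichain of the same size simultaneously. The element $c$ in the next statement is needed for the induction.

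\begin{proposition}\label{P:MinMax}
Let $\F$ be a finite set of points and let $c\in R$ kill none of them. Then, for some $n$, the set $\F$ is a union of $n$ linked sets, and there is an antichain of size $n$ in $\F$ none of whose elements is killed by $c$.
\end{proposition}
\begin{proof}
We use induction on $|\F|$, the empty set being trivial. Take $N_0$ as in Proposition \ref{P:Shortest}, and put $\K=\K(N_0)$ and $\F'=\F\setminus\K$. Note that $N_0\in\K$. With the notation of Lemma \ref{L:Cover}, the set $\K$ is a union of $m=\max\{k,l\}$ linked sets.

\begin{claim}
There is an antichain $x_1,\dots,x_m$ in $\K$, with all $x_ic\ne0$, such that each $N'\in\F'$ has an element $x'$ with $x'c\ne0$ and $x_i\to x'$ for every $i$.
\end{claim}
\begin{proof}[Proof of the claim]
If $m=1$, take any $x_1\in N_0$ with $x_1c\neq0$ and use Lemma \ref{L:Transport}.

Let $m\ge2$. Choose $N_1,\dots,N_m\in\K$ with $\Div N_i=Q_i$ if $m=l$, and with $\Ass N_i=P_i$ otherwise. By Lemma \ref{L:Tie}(2) we have $\Ann N_i\subseteq\Lambda(N_j)\subseteq\Ann N_j$ for $i\ne j$. So there is an ideal $A$ with $\Lambda(N_i)=\Ann N_i=A$ for all $i$. Since $\Lambda(N_0)\subseteq A$, we get $N_i\prec N'$ for all $i$ and all $N'\in\F'$. Once elements $x_i\in N_i$ with $x_ic\neq0$ are chosen, Lemma \ref{L:Transport} therefore provides $x_i'\in N'$ with $x_i\to x_i'$ and $x_i'c\ne0$.

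\smallskip
\noindent{\bf Case 1}: $m=l$. For $i\ne j$ pick $r_{ij}\in Q_i\setminus Q_j$. Choose $x_i\in N_i$ outside $N_i[c]$ and outside every $N_ir_{ij}$. Then $r_{ij}\in J_{x_i}\setminus J_{x_j}$, so the $x_i$ form an antichain. If $x_id=0$, then $r_{ij}d\in\Lambda(N_i)=\Ann N_j$. As $r_{ij}$ is surjective on $N_j$, this gives $d\in A$. Hence $I_{x_i}=A$ for all $i$.

Let $x'$ be a least element among the $x_i'$. Then $J_{x'}\subseteq J_{x_i'}$, so $J_{x_i}\not\subseteq J_{x'}$ for every $i$. Also $I_{x_i}=A\not\subseteq I_{x'}$.

\smallskip
\noindent{\bf Case 2}: $m=k>l$. For $i\ne j$ pick $s_{ij}\in P_i\setminus P_j$. Choose $x_i\in N_i$ such that $x_ic$ is non-zero and lies in every $N_i[s_{ij}]$. Then $s_{ij}\in I_{x_ic}\setminus I_{x_jc}$. If $x_ic\notin N_ib$, then $bs_{ij}\in\Lambda(N_i)=\Ann N_j$. As $s_{ij}$ is injective on $N_j$, this gives $b\in A$. Hence $J_{x_ic}=A$ for all $i$. By Lemma \ref{L:Shift}, the $I_{x_i}$ are pairwise incomparable and the $J_{x_i}$ are all equal. In particular the $x_i$ form an antichain.

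Let $x'$ be a greatest element among the $x_i'$. Then $I_{x'}\subseteq I_{x_i'}$, so $I_{x_i}\not\subseteq I_{x'}$ for every $i$. Also the common value of the $J_{x_i}$ is not contained in $J_{x'}$.
\end{proof}

Fix such an element $x'$ in each $N'\in\F'$. By the two parts of Lemma \ref{L:Prime} there are
\[
b\in\bigcap_i J_{x_i}\qquad\text{and}\qquad d\in cR\cap\bigcap_i I_{x_i}
\]
with $b\notin J_{x'}$ and $d\notin I_{x'}$ for all these $x'$. Thus $bd$ kills no member of $\F'$. By induction, for some $m'$ the set $\F'$ is a union of $m'$ linked sets, and there is an antichain $y_1,\dots,y_{m'}$ in $\F'$ with all $y_jbd\ne0$.

The elements $y_jb$ form an antichain, by Lemma \ref{L:Shift} and Corollary \ref{C:Order}(1). None of them is killed by $c$, since $d\in cR$. Finally, $b$ and $d$ witness that $x_i\to y_jb$ for all $i$ and $j$. So the $x_i$ and the $y_jb$ together form an antichain of size $m+m'$, and $\F$ is a union of $m+m'$ linked sets.
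\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Denote the three numbers in the statement by $n_1,n_2,n_3$. Every point is linked to itself. By Lemma \ref{L:Linked}, the elements of an antichain therefore lie in distinct, pairwise unlinked points. So Proposition \ref{P:Width} gives $\dprk(M)\le n_1$. Also $n_1\le n_2$, since points covered by one triple are linked.

Suppose that $\dprk(M)=d$ is finite. By Proposition \ref{P:MinMax} with $c=1$ and Proposition \ref{P:Width}, every finite subset of $\Zg(M)$ is a union of at most $d$ linked sets. Apply the de Bruijn--Erd\H os compactness theorem \cite{dBE} to the graph whose edges are the unlinked pairs. It shows that $\Zg(M)$ is a union of linked sets $X_1,\dots,X_d$. Hence $n_2\le d$.

Put $M_i=\bigoplus_{N\in X_i}N^{(\omega)}$. Two incomparable p.p.-definable subgroups of $M_i$ would give two incomparable elements of members of $X_i$. So $M_i$ is pp-uniserial by Lemma \ref{L:Linked}, and hence dp-minimal. By Lemma \ref{L:Unlimited}, a pair is infinite on $M_1\oplus\dots\oplus M_d$ if it is infinite on $M$, and is not open there otherwise. Thus $n_3\le d$. If $M\equiv M^{(\omega)}$, then every pair open on $M$ is infinite, and so $M\equiv M_1\oplus\dots\oplus M_d$.

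The remaining inequality $\dprk(M)\le n_3$ follows from the remarks after Fact \ref{F:HP}.
\end{proof}

In rank one, the criterion can be stated without mentioning points. It extends the description of dp-minimal abelian groups in \cite[Proposition 5.27]{ADHMS}.

\begin{corollary}
A module $M$ is dp-minimal if and only if there are an ideal $C$ and maximal ideals $P,Q$ such that all the following groups are finite:
\begin{gather*}
Mc\ \ (c\in C),\qquad M[d]/(M[d]\cap Mb)\ \ (bd\notin C),\\
M[r]\ \ (r\notin P),\qquad M/Mr\ \ (r\notin Q).
\end{gather*}
\end{corollary}
\begin{proof}
A point is covered by $(C,P,Q)$ exactly when none of the corresponding pairs is open on it. Apply Lemma \ref{L:Unlimited} and Theorem \ref{T:Main}.
\end{proof}

\section{Modules: Study by cases}\label{s:cases}

\subsection{Chain rings}
Over a chain ring any two ideals are comparable, so only the intervals matter.

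\begin{corollary}
Over a chain ring, and in particular over a valuation domain, $\dprk(M)$ is the supremum of the numbers of pairwise disjoint intervals $[\Lambda(N),\Ann N]$ with $N\in\Zg(M)$.
\end{corollary}

\subsection{One-dimensional Pr\"ufer domains}
Let $R$ be a Pr\"ufer domain of Krull dimension one, such as the ring of all algebraic integers. For a maximal ideal $\p$, consider the non-faithful points $N\in\Zg(M)$ with $\Ass N=\p$. Let $d_\p$ be the supremum of the numbers of pairwise disjoint intervals $[\Lambda(N),\Ann N]$ among them. Let $t$ and $s$ be the numbers of non-zero ideals of the form $\Div N$ and $\Ass N$ respectively, for faithful $N\in\Zg(M)$. Put $\epsilon=1$ if $\Zg(M)$ has a faithful member, and $\epsilon=0$ otherwise.

\begin{proposition}\label{P:DimOne}
With this notation, $\dprk(M)=\sum_\p d_\p+\max\{\epsilon,t,s\}$.
\end{proposition}
\begin{proof}
If $N$ is not faithful, then $\Ass N$ and $\Div N$ are non-zero primes, hence maximal. They are equal, for otherwise $1$ would be a sum of two non-invertible endomorphisms of $N$. Thus non-faithful points at different primes are unlinked, and those at the same prime are linked exactly when their intervals meet. Moreover $\Lambda(N)\supseteq(\Ann N)^2\ne0$, so $N$ is not linked to any faithful point.

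A faithful point has interval $\{0\}$, and by Lemma \ref{L:Dichotomy} it satisfies $\Ass N=0$ or $\Div N=0$. So, in a set of at least two pairwise unlinked faithful points, either the ideals $\Div N$ are all non-zero and distinct, or the ideals $\Ass N$ are. Conversely, any such set is pairwise unlinked. Now apply Theorem \ref{T:Main}(1).
\end{proof}

\subsection{Dedekind domains}
Let $R$ be a Dedekind domain with field of fractions $K\ne R$. Its points are the modules $R/\p^n$ for $n\geq1$, the completions $\widehat R_\p$, the injective hulls $E(R/\p)$, and $K$; see \cite[Section 5.2.1]{Pr2}.

\begin{proof}[Proof of Corollary \ref{C:Dedekind}]
For $N=R/\p^n$, the condition $N[d]\not\subseteq Nb$ holds exactly when $b,d\in\p$ and $bd\in\p^{n+1}$. So the interval of $N$ is $[\p^{n+1},\p^n]$. The pair defining $(M\p^n)[\p]/(M\p^{n+1})[\p]$ is open on $R/\p^{n+1}$ and on no other point. By Lemma \ref{L:Unlimited} we get $d_\p=d(\Ui(\p;M))$.

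If $\sum_\p d_\p$ is infinite, the equation holds. Otherwise $\Zg(M)$ contains only finitely many points of finite length, and a non-zero $a\in R$ kills them all. The pairs defining $M\p^n/M\p^{n+1}$ are all open on $\widehat R_\p$, and for large $n$ they are open on no other point of $\Zg(M)$. Hence $\widehat R_\p\in\Zg(M)$ if and only if $\p\in\Ti(M)$. Likewise $E(R/\p)\in\Zg(M)$ if and only if $\p\in\Di(M)$. If $M$ is faithful, then $Ma$ is faithful, hence infinite, and so $\Zg(M)$ has a faithful member. The converse is clear. The equation now follows from Proposition \ref{P:DimOne}.

For the decomposition, we may assume that $M$ is a direct sum of points. Write
\[
M=B\oplus\bigoplus_\p C_\p\oplus K^{(\delta)},
\]
where $B$ is the sum of those components $(R/\p^n)^{(\kappa)}$ which are infinite, and $C_\p$ collects the other summands belonging to $\p$. A finite set $I$ of integers is covered by $d(I)$ sets of the form $\{n,n+1\}$. So, by the equation, $B$ is a direct sum of $\sum_\p d_\p$ dp-minimal modules.

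Let $m$ be the maximum in the equation. If $m=0$, then the complement of $B$ is finite and we add it to one of the summands of $B$. If $m\geq1$, divide the maximal ideals into $m$ classes, each containing at most one member of $\Ti(M)$ and at most one member of $\Di(M)$. Sum the $C_\p$ over each class, and add $K^{(\delta)}$ to the first sum. By the equation, these $m$ modules are dp-minimal.
\end{proof}

\subsection{A valuation domain of rank two}
Over other Pr\"ufer domains, the finite invariants can obstruct a decomposition up to elementary equivalence.

\begin{example}\label{E:RankTwo}
Let $V$ be a valuation domain with finite residue field and value group $\mathbb Z\times\mathbb Z$, ordered lexicographically. Let $\pi$ and $t$ have values $(0,1)$ and $(1,0)$. Then $W=V[1/\pi]$ is a discrete valuation ring with uniformiser $t$ and infinite residue field. Put $C_n=W/t^nW$ and
\[
M=C_1\oplus V/t^3W\oplus C_4 .
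\]
We show that $\dprk(M)=2$, but $M$ is not elementarily equivalent to a direct sum of two dp-minimal modules.

Let $X$ be a direct summand of a module elementarily equivalent to $M$. Then $X[\pi]=0$, $X/X\pi$ is finite and $Xt^4=0$, so $\Zg(X)\subseteq\{C_1,\dots,C_4\}$. As in the Dedekind case, $C_n$ and $C_m$ are linked exactly when $|n-m|\le1$. Moreover $C_n\in\Zg(X)$ exactly when $X[t^n]$ has infinite image modulo $Xt+X[t^{n-1}]$. In particular $C_1,C_4\in\Zg(M)$ and $\dprk(M)=2$.

Suppose that $M\equiv X\oplus Y$, where without loss of generality $X\ne X\pi$. The relations $X=X[t^3]+X\pi$ and $Xt+X[t^2]\subseteq X\pi^j$, for all $j$, are inherited from $M$. Pick $x\in X[t^3]\setminus X\pi$. The elements $x\pi^j$ are pairwise distinct modulo $Xt+X[t^2]$, so $C_3\in\Zg(X)$. The elements $x(t\pi^{-j})$ lie in $X[t^2]$ and are pairwise distinct modulo $Xt+X[t]$. Indeed, multiplying a congruence between those of index $j<k$ by $t\pi^k$ would give $x\in X\pi+X[t^2]=X\pi$. So $C_2\in\Zg(X)$. If $X$ is dp-minimal, then $\Zg(X)$ contains neither $C_1$ nor $C_4$. Both then lie in $\Zg(Y)$, and $Y$ is not dp-minimal.
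\end{example}

\section{Modules over other rings}\label{s:last}

\subsection{Necessity of the hypothesis}

\begin{proposition}
Suppose that $R$ is not pp-distributive. Then some module $M\equiv M^{(\omega)}$ does not have the same infinite invariants as any finite direct sum of dp-minimal modules. If $R$ is commutative and noetherian, then $M$ can be chosen of dp-rank $2$.
\end{proposition}
\begin{proof}
Let $N$ be a point which is not pp-uniserial, and put $M=N^{(\omega)}$. If $M_1,\dots,M_d$ are dp-minimal, then $N$ lies in no $\Zg(M_i)$, by Fact \ref{F:HP}. The sets $\Zg(M_i)$ are closed in Ziegler's topology, so some pair is open on $N$ and on no member of their union. By Lemma \ref{L:Unlimited}, this pair is infinite on $M$ and finite on $M_1\oplus\dots\oplus M_d$.

A commutative noetherian ring which is not arithmetical has a maximal ideal $\mathfrak m$ with $\dim\mathfrak m/\mathfrak m^2\ge2$. So it has a local quotient $S$ of length $3$ whose maximal ideal has square zero. Take $N=S$. Its p.p.-definable subgroups are its ideals, so it is not pp-uniserial, and Fact \ref{F:HP} gives $\dprk(M)=2$.
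\end{proof}

Thus, among commutative noetherian rings, the equality of the dp-rank with the number in Theorem \ref{T:Main}(3) for all modules characterises the arithmetical ones.

\subsection{Finite-dimensional modules}
In finite dimension a min--max equation still holds, with Jordan blocks in place of linked sets. The tool is the theory of non-commutative rank. For related linear forms of Dilworth's theorem, see Weaver \cite{Wea}.

\begin{fact}[{\cite[Theorem 1]{FR} and \cite[Section 1]{IQS}}]\label{F:NCRank}
Let $J$ be a linear space of endomorphisms of a finite-dimensional vector space $N$ over an infinite field. The maximum of $\dim Y-\dim JY$ over all subspaces $Y$ equals the minimum of $\frac1n\dim\ker f$ over all $n\ge1$ and all $f\in M_n(J)$, acting on $N^n$.
\end{fact}

\begin{proposition}
Let $M$ be a finite-dimensional module over any algebra over an algebraically closed field $k$. Let $N$ be the direct sum of its indecomposable summands, one from each isomorphism class, and let $J$ be the radical of $S=\mathrm{End}(N)$. Then
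\[
\dprk(M)=\min\big\{\tfrac1n\dim_k\ker f : n\ge1,\ f\in M_n(J)\big\}.
\]
\end{proposition}
\begin{proof}
As $k$ is infinite, a pair is infinite on $M$ exactly when it is open on $N$. The module $N$ is pure-injective, and by Fact \ref{F:PureInj}(2) the least p.p.-definable subgroup containing $x$ is $Sx$. So the p.p.-definable subgroups of $N$ are its $S$-submodules. By Fact \ref{F:HP}, $\dprk(M)$ is then the largest length of a semisimple subquotient of the $S$-module $N$. Since $S/J$ is a product of copies of $k$, this is the maximum of $g(Y)=\dim Y-\dim JY$ over $S$-submodules $Y$.

On arbitrary subspaces we have $g(Y+Y')+g(Y\cap Y')\ge g(Y)+g(Y')$. Hence there is a largest subspace on which $g$ attains its maximum. It is invariant under the units of $S$, because they preserve $g$. As the units span $S$, it is an $S$-submodule. Now apply Fact \ref{F:NCRank}.
\end{proof}

We do not know a common generalisation of this proposition and Theorem \ref{T:Main}.

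\end{document}
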